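\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\cZ{\mathcal{Z}}
\def\cE{\mathcal{E}}
\def\fn{\mathfrak{n}}
\DeclareMathOperator{\mir}{mir}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\title[Optimal trade-offs for Weyl chamber walks]{Optimal trade-offs between domain and endpoint constraints for Weyl chamber walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Several bijections move walks from a Weyl chamber to a larger one, at the price of a stricter condition on the endpoint. We ask how far this can go. The \emph{mirror number} of a sequence is the least number of reflecting hyperplanes of a chamber in which the sequence counts walks. The dimension is arbitrary, and finite memory and semilinear endpoint conditions are allowed. We prove a general lower bound for this number. It gives the exact value, in every Lie type, for excursions and for walks with a free endpoint. For walks ending on an axis it gives a bound that is sharp in the classical cases. In particular, standard Young tableaux of height at most $d$ have mirror number $\lfloor (d-1)^2/4\rfloor$, so the type D model of Courtiel, Fusy, Lepoutre and Mishna is optimal. Baxter permutations need exactly three mirrors, and Schnyder woods four.
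\end{abstract}
\maketitle

\section{Introduction}

A walk with $2n$ steps $\pm1$ may be asked to stay nonnegative, or to return to its starting point. Either request is met by $\binom{2n}{n}$ walks. Similar exchanges of a domain constraint for an endpoint constraint occur in the plane~\cite{BM,El}. Courtiel, Fusy, Lepoutre and Mishna~\cite{CFLM} found one in every dimension. They map simple walks in the chamber of type $C_k$ that end on the first axis to simple walks between prescribed points in the chamber of type $D_k$. Both families are equinumerous with standard Young tableaux of height at most $2k$ (see also~\cite{BCFMM,Kra}).

Call \emph{mirrors} the reflecting hyperplanes of a root system. The encoding of these tableaux by ballot walks uses $k(2k-1)$ mirrors, the axis-walks use $k^2$, and the walks of type D use $k(k-1)$. For $k=1$ no mirror is left. For larger $k$, could a cleverer model, perhaps in a much higher dimension, remove more of them?

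This paper gives a method for proving that it cannot. Each of the many walk models known for tableaux of bounded height~\cite{Mi} gives an upper bound on the number of mirrors needed. We are not aware of any earlier lower bound against models with mirrors.

\subsection{Young tableaux and Baxter numbers}
We let the competing models be very general; the definition is in Section~\ref{sec:models}. A \emph{model} counts walks in the chamber of any root system, with any number of additional unconstrained coordinates. Its step sets come from representations, which covers the reflectable walks of~\cite{GZ,GM}. A finite automaton may select the step set used at each time. The endpoint and the size $n$ may be subjected to any Boolean combination of linear inequalities and congruences. The \emph{mirror number} $\mir(f)$ of a sequence $f$ is the least number of mirrors of a model that has $f(n)$ walks of size $n$ for all $n$.

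\begin{theorem}\label{thm:young}
The sequence counting standard Young tableaux of height at most $d$ has mirror number $\lfloor (d-1)^2/4\rfloor$. The Baxter numbers have mirror number $3$.
\end{theorem}

Thus the three main bijections of~\cite{CFLM}, for simple walks in the octant, for hesitating walks and for type $C_k$, all end at an optimal model. Theorem~\ref{thm:young} is proved in Section~\ref{sec:young}, where other classical families are also treated.

\subsection{Excursions, free endpoints and axis-walks}
The same question can be asked in any chamber. Let $G$ be a simply connected simple group with $N$ mirrors, and let $U$ be its compact form. Let $K\subset U$ be the fixed subgroup of a Chevalley involution; for $U=SU(d)$ this is $SO(d)$. Let $V$ be any representation of $G$ on which $G$ acts nontrivially.

\begin{theorem}\label{thm:three}
Consider the walks of length $n$ with step set $V$ that start at the origin and stay in the chamber of $G$.
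\begin{enumerate}
\item[(a)] The walks ending at the origin have mirror number $N$.
\item[(b)] The walks with a free endpoint have mirror number $(N-\operatorname{rank}K)/2$, that is:
\[
\begin{array}{cccccccc}
A_r & B_r,\ C_r & D_r & G_2&F_4&E_6&E_7&E_8\\ \midrule
\lfloor r^2/4\rfloor & \binom r2 & 2\lfloor (r-1)^2/4\rfloor &2&10&16&28&56
\end{array}
\]
\item[(c)] Let $\omega$ be a fundamental weight, and let $D$ be the number of mirrors that do not contain it. The walks ending on the axis $\NN\omega$ have mirror number at least $N-\lceil D/2\rceil$.

Equality holds for every $V$ when $\omega$ is the highest weight of the vector representation in type B or D, of the spin representation of $B_3$, or of the smallest nontrivial representation of $G_2$ or $F_4$. It also holds for simple walks ending on the first axis in type C.
\end{enumerate}
\end{theorem}

So excursions admit no trade-off at all. A free endpoint always allows more than half of the mirrors to be removed, but it allows all of them to be removed only in type $A_1$. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}. The models that attain the bounds come from known identities~\cite{BGG,CFLM,Kr}; the lower bounds are our contribution.

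\subsection{The obstruction}
We say that an integer sequence $g$ is a \emph{shadow} of $f$ if, for infinitely many primes $p$,
\[
f(pn)\equiv g(n)\pmod p\qquad\text{for all } n\ge0 .
\]
All our lower bounds follow from the next result, proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Let $f$ be the counting sequence of a model with $N$ mirrors, and let $g$ be a shadow of $f$. If $f(n)=O(\gamma^n n^{a})$ for some $\gamma>0$ and $a\in\mathbb{R}$, then $g(n)=O(\gamma^n n^{a+N})$.
\end{theorem}

For example, the Baxter number $B_{n+1}$ counts excursions in the quadrant for a set of eight steps, and it has order $8^nn^{-4}$. Its shadow counts closed walks in the whole plane with the same steps, and has order $8^nn^{-1}$. Hence three mirrors are needed.

Models without mirrors give the diagonals of $\NN$-rational functions studied by Garrabrant and Pak~\cite{GP}. Their Conjecture~4.6, on the Catalan numbers, is a rank-one instance of Theorem~\ref{thm:three}(a), and involves only the base case of our induction (Lemma~\ref{lem:torus}). Our subject is the models that do have mirrors. Their counts are alternating sums, and the work lies in bounding the cancellation for every endpoint condition.

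Congruences of Lucas type for diagonals and constant terms are classical; see~\cite{RY,HS}. Bostan, Straub and Yurkevich~\cite{BSY} used congruences modulo large primes to rule out representations as constant terms. Our analytic estimate (Lemma~\ref{lem:bulk}) is a uniform bound in the tradition of Biane~\cite{Bi} and of Tate and Zelditch~\cite{TZ}. Its proof integrates over the whole compact group, as Franks and Walter do in~\cite{FW}.

\section{Models and chamber sums}\label{sec:models}

\subsection{Multiplicities}
Let $G$ be a connected complex reductive group, with maximal torus $T$, weight lattice $X$, positive roots $\Phi^+$, simple roots $\Pi$ and Weyl group $W$. Let $\rho$ be the half-sum of $\Phi^+$. The \emph{chamber} is defined by $\langle x,\alpha^\vee\rangle\ge0$ for $\alpha\in\Pi$, and $X^+$ is the set of weights in it. There are $N(G)=|\Phi^+|$ mirrors, and the centre of $G$ supplies the unconstrained coordinates. We write $\mu\le\lambda$ if $\lambda-\mu\in\NN\Pi$.

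All modules are finite-dimensional unless stated otherwise. For a module $E$, we write $E[\mu]$ for the multiplicity of the weight $\mu$, and $\chi_E$ for the character. We write $[E:\lambda]$ for the multiplicity of the irreducible module $V_\lambda$. For $\lambda\in X^+$, Weyl's formula gives
\begin{equation}\label{eq:weyl}
[E:\lambda]=[x^\lambda]\,\chi_E\prod_{\beta\in\Phi^+}(1-x^{-\beta})=\sum_{w\in W}\sgn(w)\,E[\lambda+\rho-w\rho].
\end{equation}
Let $L\supseteq T$ be the Levi subgroup attached to a subset of $\Pi$. Let $\fn$ be the sum of the root spaces $\mathfrak g_{-\beta}$, over the $\beta\in\Phi^+$ that are not roots of $L$. Comparing~\eqref{eq:weyl} for $G$ and for $L$, we get
\begin{equation}\label{eq:levi}
[E:\lambda]=\sum_{k}(-1)^k\,[E\otimes\Lambda^k\fn:\lambda]_L .
\end{equation}
We use three standard facts. The last one is from~\cite{PRV}, and $e_\alpha$ denotes a raising operator.

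\begin{property}\label{ppt}
\begin{enumerate}
\item[(i)] The weights of $V_\theta$ are the $\mu$ whose dominant $W$-conjugate is $\le\theta$.
\item[(ii)] If $\lambda\in X^+$ and $\lambda\le\mu$, then $E[\mu]\le E[\lambda]$.
\item[(iii)] If $\nu$ and $\mu+\nu$ are dominant, then $[E\otimes V_\nu:\mu+\nu]$ is the dimension of the space of vectors $v\in E$ of weight $\mu$ such that $e_\alpha^{\langle\nu,\alpha^\vee\rangle+1}v=0$ for all $\alpha\in\Pi$.
\end{enumerate}
\end{property}

\subsection{Models}
Littelmann~\cite{Li} attaches to a module $V$ a set of $\dim V$ piecewise linear paths, which we call the \emph{steps of type $V$}. The walks from $0$ to $\lambda$ that stay in the chamber, and whose steps have types $V_1,\dots,V_\ell$, are counted by $[V_1\otimes\dots\otimes V_\ell:\lambda]$. When $V$ is minuscule, the steps are the straight segments from $0$ to the weights of $V$, and we recover ordinary reflectable walks.

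A \emph{model over $G$} consists of the following data:
\begin{itemize}
\item a finite directed multigraph with an initial vertex $q_0$;
\item an irreducible $G$-module on each edge;
\item for each vertex $q$, a semilinear set $\cE_q\subset X^+\times\NN$, that is, a finite union of sets of the form $b_0+\NN b_1+\dots+\NN b_s$.
\end{itemize}
A \emph{walk of size $n$} is a path in the graph from $q_0$ to some vertex $q$, with a step of the indicated type for each edge traversed. The resulting walk from $0$ must stay in the chamber and end at a point $\lambda$ with $(\lambda,n)\in\cE_q$. We require that walks of size $n$ have $O(n+1)$ steps.

Reducible step sets are obtained with parallel edges, and other starting points with an initial edge. An extra central coordinate can record the length of the walk, or the number of steps of a given type.

\subsection{Chamber sums}
We now remove the automaton. Let $I$ be a finite index set containing $0$, partitioned into blocks. For $z\in\NN^I$, put $|z|=\sum_i z_i$ and
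\[
M(z)=\prod_{\text{blocks }B}\frac{(\sum_{i\in B}z_i)!}{\prod_{i\in B}z_i!},\qquad V^z=\bigotimes_{i\in I}V_i^{\otimes z_i},
\]
where the $V_i$ are irreducible $G$-modules. Let $\lambda:\ZZ^I\to X$ be linear, and let $\cZ=\{z\in\NN^I: Az=b\}$ be defined by a system of integer equations. Assume that $\lambda(z)$ is dominant and that $|z|=O(z_0+1)$ on $\cZ$. The sequence
\begin{equation}\label{eq:sum}
f(n)=\sum_{z\in\cZ,\ z_0=n}M(z)\,[V^z:\lambda(z)]
\end{equation}
is called a \emph{chamber sum over $G$}. An \emph{auxiliary} variable is one that forms a block by itself and carries the trivial module.

\begin{lemma}\label{lem:best}
The counting sequence of a model over $G$ is a finite sum of chamber sums over~$G$.
\end{lemma}

\begin{proof}
Each $\cE_q$ is a finite disjoint union of sets $b_0+\NN b_1+\dots+\NN b_s$ with $b_1,\dots,b_s$ linearly independent~\cite{ES}. Fix $q$ and one such set.

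We encode paths from $q_0$ to $q$ as in the proof of the BEST theorem~\cite[Section~5.6]{St}. The last exits from the visited vertices other than $q$ form a tree oriented towards $q$. The remaining exits from each vertex form a word. Conversely, take such a tree containing $q_0$, and for each of its vertices a word of outgoing edges that end in the tree. These data come from a path, which is then unique, if and only if the edge multiplicities satisfy the conservation equations of a path from $q_0$ to $q$.

Fix the tree. Let $z_e$ be the number of occurrences of the edge $e$ in the words, with one block for each vertex. Then $M(z)$ counts the paths. Each tree edge contributes one more variable, alone in its block and set equal to $1$. We add auxiliary variables for $n$ and for the coefficients of $b_0,\dots,b_s$, the first of these being set equal to $1$. This gives a sum of the form~\eqref{eq:sum}. All variables are $O(n+1)$ in its nonzero terms, and one more auxiliary variable imposes this bound on all of $\cZ$.
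\end{proof}

\begin{lemma}\label{lem:restr}
Given a chamber sum~\eqref{eq:sum}, a Levi subgroup $L$ and an $L$-module $F$, the sequence $\sum_{z\in\cZ,\,z_0=n}M(z)\,[V^z\otimes F:\lambda(z)]_L$ is a chamber sum over $L$.
\end{lemma}

\begin{proof}
Decompose $V_i=\bigoplus_j V_{ij}$ under $L$. Add a block of variables $z_{ij}$ carrying the $V_{ij}$, impose $\sum_jz_{ij}=z_i$, and let $z_i$ carry the trivial module. Treat $F$ in the same way, with a block of variables whose sum is $1$.
\end{proof}

An index $i$ is \emph{free} if $u_i>0$ for some $u\in\NN^I$ with $Au=0$. Otherwise it is \emph{frozen}. A frozen coordinate is bounded on $\cZ$. Indeed, if it were not, Dickson's lemma would give $z,z'\in\cZ$ with $z'-z\in\NN^I$ and $z'_i>z_i$.

A \emph{padding} is a vector $u\in\NN^I$ with $Au=0$ that is positive at every free index. Paddings exist, and their positive multiples are paddings. The map $z\mapsto z+u$ sends $\cZ$ injectively into itself and raises the size by $u_0$. It does not decrease $M$, since $M$ is nondecreasing in each coordinate.

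\section{Proof of Theorem~\ref{thm:main}: The Cost of a Mirror}\label{sec:main}

A chamber sum need not have a shadow, so we work with a weaker notion. A \emph{hull} of $f$ is a finitely generated group $H$ of integer sequences such that, for every large prime $p$, the sequence $(f(pn))_{n\ge0}$ is congruent modulo $p$ to an element of $H$. If $H_i$ is a hull of $f_i$, then $\sum H_i$ is a hull of $\sum\pm f_i$.

\begin{lemma}\label{lem:lift}
Every shadow of $f$ is a rational linear combination of the elements of any hull of~$f$.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_s$ be a basis of the hull, and let $g$ be a shadow. Each minor of order $s+1$ of the matrix with rows $g,h_1,\dots,h_s$ is divisible by infinitely many primes. Hence all these minors vanish.
\end{proof}

In view of Lemmas~\ref{lem:best} and~\ref{lem:lift}, and since chamber sums are nonnegative, Theorem~\ref{thm:main} is a consequence of the following statement.

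\begin{proposition}\label{prop:hull}
Let $f$ be a chamber sum over $G$ with $f(n)=O(\gamma^nn^a)$. Then $f$ has a hull whose elements are all $O(\gamma^nn^{a+N(G)})$.
\end{proposition}

The proof is by induction on $N(G)$. We first treat tori, then compare $[E:\lambda]$ with $E[\lambda]$, and finally carry out the inductive step.

\subsection{Sums without mirrors}

\begin{lemma}\label{lem:torus}
Proposition~\ref{prop:hull} holds when $G$ is a torus.
\end{lemma}

\begin{proof}
Here $[V^z:\lambda(z)]$ is the indicator of a linear condition, which we add to the system $Az=b$. So $f(n)$ is the sum of $M(z)$ over $z\in\cZ$ with $z_0=n$. We may assume that $\cZ$ contains a point $z^0$. For an integer vector $b'$, let $f_{b'}(n)$ be the sum of $M(z')$ over all $z'\in\NN^I$ that vanish at the frozen indices and satisfy $Az'=b'$ and $z'_0=n$.

Suppose that $f_{b'}\neq0$, and let $z^1$ be one of the vectors counted. Let $u$ be a padding. For large $s$, the vector $v=z^0-z^1+su$ lies in $\NN^I$, and $Av=b-b'$. The injection $z'\mapsto z'+v$ shows that $f_{b'}(n)\le f(n+v_0)$. Hence every $f_{b'}$ is $O(\gamma^nn^a)$.

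Now let $p$ be a prime larger than all the frozen coordinates on $\cZ$. Write $z=y+pz'$ with $0\le y_i<p$. Then $z'$ vanishes at the frozen indices, and $M(z)\equiv M(y)M(z')\pmod p$ by Lucas's theorem. Therefore
\[
f(pn)\equiv\sum_{y}M(y)\,f_{(b-Ay)/p}(n)\pmod p,
\]
where $y$ is restricted by $y_0=0$ and $Ay\equiv b\pmod p$. The vectors $(b-Ay)/p$ are bounded independently of $p$ and $y$. So finitely many of the $f_{b'}$ generate a hull.
\end{proof}

\subsection{Highest weights in long tensor products}
Let $U$ be a compact connected Lie group. Let $V$ be a unitary module on which only a finite set $Z$ of elements act as scalars. Given a positive definite operator $\sigma$ on $V$ of trace~$1$, put $\varphi(g)=\tr(\sigma g)$. For small $Y$ in the Lie algebra of $U$, we have
\begin{equation}\label{eq:taylor}
\log\varphi(e^Y)=\tr(\sigma Y)-\tfrac12q(Y)+O(|Y|^3).
\end{equation}
Here $q(Y)$ is the variance of the Hermitian operator $iY$ in the state $\sigma$, so $q$ is a positive definite real quadratic form. Moreover $|\varphi(g)|<1$ for $g\notin Z$, and $|\varphi|$ is invariant under $Z$. Hence there is $c>0$ such that
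\begin{equation}\label{eq:gauss}
|\varphi(g)|\le\exp\big(-c\dist(g,Z)^2\big)\qquad(g\in U).
\end{equation}
These estimates are uniform when $\sigma$ ranges over a compact set of positive definite operators. If $\sigma$ is a projection of rank one, then~\eqref{eq:taylor} still holds with $q\ge0$, and $|\varphi|\le1$.

Now let $U$ be the compact form of $G$, and let $v$ be a unit highest weight vector of $V_\lambda$. Let $\xi$ belong to the real Cartan subspace, on which the weights take real values. Schur orthogonality gives
\begin{equation}\label{eq:schur}
[E:\lambda]=\dim V_\lambda\cdot e^{-\langle\lambda,\xi\rangle}\int_U\chi_E(ge^\xi)\,\overline{\langle gv,v\rangle}\,dg .
\end{equation}

\begin{lemma}\label{lem:bulk}
Let $G$ be simple and simply connected, with $N$ mirrors. Fix $\varepsilon>0$ and a finite set of nontrivial irreducible modules. There are constants $C$ and $m_0$ with the following property. Let $E$ be a tensor product of $m\ge m_0$ modules from the set, and let $\theta$ be the sum of their highest weights. Let $\lambda=\theta-\sum_{\alpha\in\Pi}d_\alpha\alpha$ be dominant, with integers $d_\alpha\ge\varepsilon m$. Then
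\[
[E:\lambda]>0\qquad\text{and}\qquad E[\lambda]\le C\,m^{N}\,[E:\lambda].
\]
\end{lemma}

\begin{proof}
All constants below depend only on $G$, $\varepsilon$ and the finite set. Let $r$ be the rank, so that $\dim G=2N+r$.

Put $\psi(\xi)=\log\chi_E(e^\xi)-\langle\lambda,\xi\rangle$. If $\xi^+$ is the dominant conjugate of $\xi$, then
\[
\psi(\xi)\ge\psi(\xi^+)\ge\langle\theta-\lambda,\xi^+\rangle\ge c\,m\,|\xi|,
\]
whereas $\psi(0)=O(m)$. So $\psi$ attains its minimum at a point $\xi$ in a fixed compact set. We fix this $\xi$. On the $i$th tensor factor, let $\sigma_i$ be $e^\xi$ divided by its trace, and let $\varphi_i(g)=\tr(\sigma_ig)$. For each factor, the set $Z$ is the centre of $U$.

Fourier inversion on the compact torus $T\cap U$, together with~\eqref{eq:gauss}, gives
\[
E[\lambda]\le e^{\psi(\xi)}\int_{T\cap U}\prod_i|\varphi_i(t)|\,dt\le C\,e^{\psi(\xi)}m^{-r/2}.
\]
On the other hand, \eqref{eq:schur} reads
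\[
[E:\lambda]=\dim V_\lambda\cdot e^{\psi(\xi)}\int_U\Psi(g)\,dg,\qquad\text{where }\Psi(g)=\overline{\langle gv,v\rangle}\,\prod_i\varphi_i(g).
\]
It remains to show that this integral, which is real, is at least $c\,m^{-\dim G/2}$.

The function $\Psi$ is invariant under $Z$, because $\theta-\lambda$ is in the root lattice. By~\eqref{eq:gauss}, it is $O(\exp(-c\,m^{1/5}))$ at distance more than $m^{-2/5}$ from $Z$.

Next we expand $\Psi$ at the identity. Since $|\lambda|\le|\theta|$, the function $\langle gv,v\rangle$ is a product of $O(m)$ highest weight matrix coefficients of fundamental representations. We apply~\eqref{eq:taylor} to each of them and to each $\varphi_i$. The linear terms $\sum_i\tr(\sigma_iY)$ and $\langle Yv,v\rangle$ are purely imaginary and vanish on the root spaces. They agree on the Cartan subalgebra, because $\xi$ is a critical point of $\psi$. So they cancel in $\Psi$, and
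\[
\Psi(e^Y)=\exp\big(-Q(Y)+O(m|Y|^3)\big),
\]
where $Q$ is a real quadratic form with $c\,m|Y|^2\le Q(Y)\le C\,m|Y|^2$. For $|Y|\le m^{-2/5}$ the error term is $O(m^{-1/5})$. Integrating over this ball and its translates by $Z$ gives the required bound for large $m$.
\end{proof}

\subsection{The inductive step}
Let $N=N(G)\ge1$, and assume Proposition~\ref{prop:hull} for all groups with fewer mirrors. After passing to a finite cover, $G$ is the product of a torus and of simply connected simple groups $G_j$.

Let $\theta_i$ be the highest weight of $V_i$, and put $\theta(z)=\sum_iz_i\theta_i$. A term of~\eqref{eq:sum} vanishes unless
\[
\theta(z)-\lambda(z)=\sum_{\alpha\in\Pi}d_\alpha\,\alpha\qquad\text{with }d_\alpha\in\NN .
\]
We add the \emph{deficits} $d_\alpha=d_\alpha(z)$ as auxiliary variables, and this relation to the system. Then we split $\cZ$ into finitely many parts, according to the values of the frozen coordinates. Each part gives a chamber sum bounded by $f$, and hulls can be added. So we may assume that $\cZ$ is nonempty and that the frozen coordinates are constant on it.

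Let $u$ be a padding and $\nu=\lambda(u)$. The weight $\nu$ is dominant, since $\lambda(z+su)$ is dominant for all $s\ge0$. Define
\[
J=\{\alpha\in\Pi: d_\alpha\text{ is free}\},\qquad J'=J\cup\{\alpha\in\Pi:\langle\nu,\alpha^\vee\rangle=0\}.
\]
These sets do not change when $u$ is replaced by a multiple. We have $\nu=\theta(u)-\sum_{\alpha\in J}d_\alpha(u)\alpha$, with all these coefficients positive. Two observations follow.
\begin{enumerate}
\item[(O1)] For each connected component of $J$, there is a free index $i$ such that $\theta_i$ is not orthogonal to that component. Indeed, the part of $\sum d_\alpha(u)\alpha$ supported on the component pairs positively with one of its coroots, and $\nu$ is dominant.
\item[(O2)] Each $\alpha\in J'\setminus J$ is orthogonal to $J$ and to $\theta_i$ for every free $i$. Indeed, $\langle\nu,\alpha^\vee\rangle=0$ is a sum of nonnegative terms.
\end{enumerate}
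There are three cases.

\subsubsection*{Case 1: $J=\Pi$}
Let
\[
h(n)=\sum_{z\in\cZ,\ z_0=n}M(z)\,V^z[\lambda(z)].
\]
Apply~\eqref{eq:levi} with $L=T$. By Lemma~\ref{lem:restr}, this gives $f=\sum_k(-1)^kf_k$, where the $f_k$ are chamber sums over $T$. By Property~\ref{ppt}(ii), we have $f_k\le\binom Nkh$. By Lemma~\ref{lem:torus}, it is therefore enough to prove that
\begin{equation}\label{eq:goal}
h(n)=O(\gamma^nn^{a+N}).
\end{equation}

The weight $\nu$ is a weight of $V^u$, by Property~\ref{ppt}(i). Let $\theta_i^-$ be the lowest weight of $V_i$, and let $1_i$ be the $i$th unit vector. After replacing $u$ by a large multiple, we may assume that $\nu-\theta_i^-$ is a weight of $V^{u-1_i}$ for every free $i$. Indeed, the dominant conjugate of $s\nu-\theta_i^-$ stays at bounded distance from $s\nu$, while all the deficits of $su$ tend to infinity with $s$. So Property~\ref{ppt}(i) applies again.

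Since $|z|=O(z_0+1)$, there is $\Gamma\ge\max(\gamma,1)$ with $h(n)=O(\Gamma^n)$. Fix $R>\Gamma^{u_0}$. Call $z\in\cZ$ \emph{thin} if
\[
z_i+1>R\,(d_\alpha(z)+1)
\]
for some free $i$ and some simple root $\alpha$ of a factor $G_j$ that acts nontrivially on $V_i$.

Suppose that $z$ is thin, with witnesses $i$ and $\alpha$. Choose bases of weight vectors, so that $V^z[\lambda(z)]$ counts tuples of words of basis vectors. The coefficient of $\alpha$ in $\theta_i-\theta_i^-$ is at least $1$. Hence the lowest vector of $V_i$ occurs at most $d_\alpha(z)$ times in the $i$th word. We can insert one more copy of it in $z_i+1$ places, and each result is obtained at most $d_\alpha(z)+1$ times. We then append a fixed basis vector of $V^{u-1_i}$ of weight $\nu-\theta_i^-$. This shows that
\[
V^{z+u}[\lambda(z+u)]\ge R\;V^z[\lambda(z)].
\]
So the thin vectors contribute at most $h(n+u_0)/R$ to $h(n)$.

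Suppose now that $z$ is not thin, and put $z'=z+su$ with $s\ge1$. Let $m_j$ be the number of tensor factors of $V^{z'}$ on which $G_j$ acts nontrivially. By (O1), we have $m_j\ge s$. Let $C_0$ be the sum of the frozen coordinates. For every simple root $\alpha$ of $G_j$, we have $d_\alpha(z')\ge d_\alpha(z)+s$, and so
\[
m_j\le C_0+|I|R\,(d_\alpha(z)+1)+s|u|\le\big(C_0+|I|R+|u|\big)\,d_\alpha(z').
\]
The last constant depends neither on $z$ nor on $s$. We can thus fix $s$ so large that Lemma~\ref{lem:bulk} applies to every $G_j$. Both kinds of multiplicity are products over the $G_j$, so
\[
V^z[\lambda(z)]\le V^{z'}[\lambda(z')]\le C\,(z_0+1)^N\,[V^{z'}:\lambda(z')].
\]
So the vectors that are not thin contribute at most $C(n+1)^Nf(n+su_0)$ to $h(n)$.

Altogether,
\[
h(n)\le C'\gamma^n(n+1)^{a+N}+h(n+u_0)/R .
\]
We iterate this inequality. The remainder $R^{-\ell}h(n+\ell u_0)$ tends to $0$ as $\ell\to\infty$, by the choice of $R$. Hence
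\[
h(n)\le C'\gamma^n(n+1)^{a+N}\sum_{\ell\ge0}\big(\gamma^{u_0}/R\big)^\ell(1+\ell u_0)^{|a+N|}.
\]
The series converges, which proves~\eqref{eq:goal}.

\subsubsection*{Case 2: $J\ne\Pi$ and $J'=\Pi$}
By (O2), we have $G=G'\times G''$, where $G''$ is semisimple with simple roots $\Pi\setminus J$ and acts trivially on $V_i$ for every free $i$. The deficits for $G''$ are constant. So the $G''$-components of $V^z$ and of $\lambda(z)$ do not depend on $z$. Hence $f$ is a constant multiple of a chamber sum over $G'$, and $G'$ has fewer mirrors than $G$.

\subsubsection*{Case 3: $J'\neq\Pi$}
Let $L$ be the Levi subgroup attached to $J'$. By~\eqref{eq:levi} and Lemma~\ref{lem:restr}, we have $f=\sum_k(-1)^kf_k$, where
\[
f_k(n)=\sum_{z\in\cZ,\ z_0=n}M(z)\,[V^z\otimes\Lambda^k\fn:\lambda(z)]_L
\]
is a chamber sum over $L$. As $N(L)<N$, it is enough to prove that $f_k(n)=O(\gamma^nn^a)$.

We first show that $V^{su}$ contains $V_{s\nu}$ for large $s$. Let $L_J$ be the Levi subgroup attached to $J$. In each tensor factor of $V^{su}$, keep the irreducible $L_J$-module generated by the highest vector. By (O1), each simple factor of $L_J$ acts nontrivially on at least $s$ and at most $s|u|$ of these modules. The deficits of $s\nu$ at the roots of $J$ are at least $s$. So for large $s$, Lemma~\ref{lem:bulk} provides a nonzero vector of weight $s\nu$ that is killed by $e_\alpha$ for all $\alpha\in J$. This vector is killed by the other $e_\alpha$ as well, because their deficits are zero.

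For $\alpha\notin J'$, we have $\langle\nu,\alpha^\vee\rangle>0$, and $d_\alpha$ is constant on $\cZ$. After replacing $u$ by a multiple, we may therefore assume that
\begin{equation}\label{eq:deep}
V_\nu\subset V^u\qquad\text{and}\qquad\langle\nu,\alpha^\vee\rangle\ge\max(6,d_\alpha)\quad\text{for all }\alpha\notin J'.
\end{equation}

Let $V^L_\nu$ be the irreducible $L$-module of highest weight $\nu$. The module $V_\nu$ is a quotient of the generalized Verma module $\mathcal U(\fn)\otimes V^L_\nu$. The kernel is generated by singular vectors of weights $\nu-(\langle\nu,\alpha^\vee\rangle+1)\alpha$, for $\alpha\notin J'$. A simple root has coefficient at most $6$ in any root. So by~\eqref{eq:deep}, the kernel has no weight in common with $\fn\otimes V^L_\nu$, and this $L$-module embeds in $V_\nu$. Taking $k$th tensor powers, we see that $\Lambda^k\fn\otimes V^L_{k\nu}$ embeds in $V^{ku}$. Therefore
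\[
[V^z\otimes\Lambda^k\fn:\lambda(z)]_L\le[V^z\otimes\Lambda^k\fn\otimes V^L_{k\nu}:\lambda(z)+k\nu]_L\le[V^{z'}:\lambda(z')]_L,
\]
where $z'=z+ku$.

Consider a vector of weight $\lambda(z')$ in $V^{z'}$ that is a highest vector for $L$. It is killed by $e_\alpha$ for $\alpha\in J'$. For $\alpha\notin J'$, it is killed by $e_\alpha^{d_\alpha+1}$, since all weights of $V^{z'}$ are $\le\theta(z')$. Property~\ref{ppt}(iii) and~\eqref{eq:deep} now give
\[
[V^{z'}:\lambda(z')]_L\le[V^{z'}\otimes V_\nu:\lambda(z')+\nu]\le[V^{z'+u}:\lambda(z'+u)].
\]
Summing over $z$, we obtain $f_k(n)\le f(n+(k+1)u_0)$, as required.

This completes the proof of Proposition~\ref{prop:hull}, and hence of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:three}: Three Endpoint Conditions}\label{sec:three}

We use two facts about a module $V$ of a group of rank $r$. The first is the congruence
\begin{equation}\label{eq:frob}
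\chi_V(x)^{pn}\equiv\chi_V(x^p)^n\pmod p .
\end{equation}
The second applies when the weights of $V$ sum to zero. They are then the steps of a centred random walk on a lattice of rank at most $r$. By the local limit theorem, there is $c>0$ such that
\begin{equation}\label{eq:llt}
V^{\otimes n}[0]\ge c\,(\dim V)^nn^{-r/2}\qquad\text{for infinitely many }n.
\end{equation}

\subsection{Prescribed endpoints}

\begin{proposition}\label{prop:rigid}
Let $K$ be a compact connected Lie group with $N(K)$ positive roots. Let $V$ be a module whose weights sum to zero, and on which only finitely many elements of $K$ act as scalars. Let $\tau$ be a module with a nonzero invariant vector. Then $f(n)=\dim\Hom_K(\tau,V^{\otimes n})$ has mirror number $N(K)$.
\end{proposition}

\begin{proof}
We have $f(n)=[\tau^*\otimes V^{\otimes n}:0]$. This counts excursions with one step of type $\tau^*$ followed by $n$ steps of type $V$. So $\mir(f)\le N(K)$.

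Let $r$ be the rank of $K$. By~\eqref{eq:gauss}, with $\sigma$ scalar,
\[
f(n)\le\dim\tau\int_K|\chi_V|^n=O\big((\dim V)^nn^{-N(K)-r/2}\big).
\]
By~\eqref{eq:weyl}, $f(n)$ is the constant term of $\chi_V^n\Theta$, for a fixed Laurent polynomial $\Theta$. The constant term of $\Theta$ is $f(0)\ne0$. For large $p$, no other monomial of $\Theta$ has its exponent in $pX$. So~\eqref{eq:frob} shows that $f(0)\,V^{\otimes n}[0]$ is a shadow of $f$. Theorem~\ref{thm:main} and~\eqref{eq:llt} give $\mir(f)\ge N(K)$.
\end{proof}

In the setting of Theorem~\ref{thm:three}, the hypotheses on $V$ hold for $U$ and for each of its closed connected subgroups. Part (a) follows by applying the proposition to $U$, with $\tau$ trivial.

\subsection{Free endpoints}
The fixed subgroup $K$ of a Chevalley involution of $U$ is connected and has dimension $N$. We use the following theorem of Bernstein, Gelfand and Gelfand~\cite{BGG}: there is a finite-dimensional $K$-module $\tau$ such that $\dim\Hom_K(\tau,V_\lambda)=1$ for every $\lambda\in X^+$. It implies that
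\[
\sum_{\lambda\in X^+}[V^{\otimes n}:\lambda]=\dim\Hom_K(\tau,V^{\otimes n}).
\]
The case $\lambda=0$ shows that $\tau$ has an invariant vector. By Proposition~\ref{prop:rigid}, the mirror number is $N(K)=(N-\operatorname{rank}K)/2$.

In types $A_r$, $B_r$, $C_r$ and $D_r$, the Lie algebra of $K$ is respectively $\mathfrak{so}_{r+1}$, $\mathfrak{so}_r\oplus\mathfrak{so}_{r+1}$, $\mathfrak u_r$ and $\mathfrak{so}_r\oplus\mathfrak{so}_r$. In types $G_2,F_4,E_6,E_7,E_8$, the group $K$ has type $A_1A_1$, $C_3A_1$, $C_4$, $A_7$, $D_8$. This gives the table in part (b).

\subsection{Walks ending on an axis}
Let $f(n)=\sum_{m\ge0}[V^{\otimes n}:m\omega]$, and let $r$ be the rank of $G$. We apply~\eqref{eq:schur} with $\xi=\omega/\sqrt n$, using an invariant inner product to identify weights with elements of the Cartan subspace. Since the weights of $V$ sum to zero, $\chi_V(e^\xi)^n=O((\dim V)^n)$. By Weyl's dimension formula, $\dim V_{m\omega}=O((m+1)^D)$. Together with~\eqref{eq:gauss}, this gives
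\[
\frac{f(n)}{(\dim V)^n}\le C\,n^{-N-r/2}\sum_{m\ge0}(m+1)^De^{-m|\omega|^2/\sqrt n}=O\big(n^{-N-r/2+(D+1)/2}\big).
\]

We now compute a shadow. By~\eqref{eq:weyl} and~\eqref{eq:frob},
\[
f(pn)\equiv\sum_{w,m}\sgn(w)\,V^{\otimes n}\big[(m\omega+\rho-w\rho)/p\big]\pmod p,
\]
where the sum is restricted to $m\omega+\rho-w\rho\in pX$. For large $p$, this condition forces $\rho-w\rho=t\omega$ for an integer $t$, as we see in the basis of fundamental weights. The equation $|\rho-t\omega|=|\rho|$ has just one nonzero root $t$, which is positive. So besides the identity, at most one element $w$ contributes, and it contributes $\pm\sum_{j\ge1}V^{\otimes n}[j\omega]$. Hence $f$ has the shadow
\[
g(n)=V^{\otimes n}[0]+\kappa\sum_{j\ge1}V^{\otimes n}[j\omega],\qquad\text{with }\kappa\in\{0,1,2\}.
\]
In particular $g(n)\ge V^{\otimes n}[0]$. Theorem~\ref{thm:main} and~\eqref{eq:llt} give $\mir(f)\ge N-(D+1)/2$. Since $\mir(f)$ is an integer, it is at least $N-\lceil D/2\rceil$.

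For the cases of equality, consider the following pairs of a group $U$ and a subgroup $H$. The quotient $U/H$ is a sphere or the Cayley plane.
\[
\begin{array}{lccccc}
U & B_r & D_r & B_3 & G_2 & F_4\\
\dim V_\omega & 2r+1 & 2r & 8 & 7 & 26\\
H & D_r & B_{r-1} & G_2 & A_2 & B_4\\ \midrule
N & r^2 & r(r-1) & 9 & 6 & 24\\
D & 2r-1 & 2r-2 & 6 & 5 & 15\\
N(H) & r(r-1) & (r-1)^2 & 6 & 3 & 16
\end{array}
\]
In each case, the space of $H$-invariants of $V_\lambda$ has dimension $1$ if $\lambda\in\NN\omega$, and $0$ otherwise~\cite{Kr}. So $f$ counts excursions in the chamber of $H$, and $N(H)=N-\lceil D/2\rceil$.

For the first axis in type $C_r$, we have $N=r^2$ and $D=2r-1$. For simple walks, the bijection of~\cite[Section~6.1]{CFLM} gives a model with $r(r-1)$ mirrors. This proves part~(c).\qed

\section{Young tableaux and other classical families}\label{sec:young}

\subsection{Proof of Theorem~\ref{thm:young}}
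Let $Y_d(n)$ be the number of standard Young tableaux of size $n$ and height at most $d$. These tableaux are the ballot walks of type $A_{d-1}$ with a free endpoint, so Theorem~\ref{thm:three}(b) applies. We can also avoid~\cite{BGG}, and start from the bijective models.

By~\cite[Section~6.1]{CFLM}, $Y_{2k}(n)$ counts simple walks in the chamber of type $D_k$ from $(\frac12,\dots,\frac12)$ to $(\frac12,\dots,\frac12,\pm\frac12)$. These points are the highest weights of the half-spin modules $S^\pm$. So Proposition~\ref{prop:rigid} applies with
\[
K=Spin(2k),\qquad V=\CC^{2k},\qquad\tau=(S^+)^*\otimes(S^+\oplus S^-),
\]
and it gives $\mir(Y_{2k})=k(k-1)$.

Similarly, $Y_{2k+1}(n)$ counts simple excursions of type $C_k$ in which a null step is also allowed~\cite[Section~6.3]{CFLM}. We take $K$ of type $C_k$, $V=\CC^{2k}\oplus\CC$ and $\tau$ trivial, and get $\mir(Y_{2k+1})=k^2$. Both values equal $\lfloor(d-1)^2/4\rfloor$.

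Finally, $B_{n+1}$ counts hesitating excursions of half-length $n$ in the quadrant~\cite{BCFMM}. Grouping their steps in pairs gives the steps $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$ and two null steps. In the basis of fundamental weights, these are the weights of the $SU(3)$-module $\CC^3\oplus(\CC^3)^*\oplus\CC\oplus\CC$; see also~\cite{BTWZ}. Proposition~\ref{prop:rigid} gives the value~$3$. Shifting the index does not change the mirror number.\qed

\subsection{Further examples}
Each sequence below is known to be of the form $[V^{\otimes n}:0]$, so Proposition~\ref{prop:rigid} applies to it. See~\cite{CFLM} for the first two rows, \cite{CDDSY} for the third and~\cite{BTWZ} for the fourth. The last row follows from the Robinson--Schensted correspondence and Schur--Weyl duality.

\begin{corollary}
The following families have the indicated mirror numbers.
\begin{center}\small
\begin{tabular}{llll}
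\toprule
family & type & $V$ & $\mir$\\ \midrule
pairs of Dyck paths of lengths $2n$ and $2n+2$ & $A_1A_1$ & $(\CC^2\otimes\CC^2)^{\otimes2}$ & $2$\\
Schnyder woods of size $n$ & $C_2$ & $(\CC^4)^{\otimes2}$ & $4$\\
matchings of $2n$ points with no $(k+1)$-crossing & $C_k$ & $(\CC^{2k})^{\otimes2}$ & $k^2$\\
partitions of $n$ points with no enhanced $3$-crossing & $G_2$ & $\CC^7\oplus\CC$ & $6$\\
permutations of size $n$ avoiding $12\cdots(d+1)$ & $A_{d-1}$ & $\CC^d\otimes(\CC^d)^*$ & $\binom d2$\\
\bottomrule
\end{tabular}
\end{center}
\end{corollary}

The proposition also applies to products of groups. In particular, the $N$th power of the Catalan sequence has mirror number $N$. So each additional mirror makes new counting sequences available.

\subsection{Scope and remaining questions}
Our bounds concern walks whose steps respect the mirrors, and some condition of this kind is necessary. Without it, an unconstrained coordinate could copy the distance to a wall. An automaton could then draw $N$ Dyck paths one after another against a single wall, and the endpoint condition would check that each of them is closed and has length $2n$.

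We do not know whether the bound of Theorem~\ref{thm:three}(c) is attained outside the listed cases. The smallest open case is an axis of type $A_2$, where the mirror number is $2$ or $3$. Nor have we determined the mirror number for walks ending on a face of intermediate dimension. Theorem~\ref{thm:main} applies to these walks too, but the shadow obtained as above can have terms of both signs.

\end{document}
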